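\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diag}{\mathrm{diag}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}

\title{When three generations set the limit: $CP$ symmetries of order up to 128 and their Yukawa interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eigenstates of an order-4 $CP$ symmetry are known to admit $CP$-conserving Yukawa interactions.
We determine how far this extends to higher orders.
With three quark generations and any number of Higgs doublets, none of them inert,
every renormalizable $CP$-invariant lagrangian has a $CP$ symmetry whose order divides 128.
This bound is sharp. For each of the orders 4, 8, 16, 32, 64, 128 we construct a model without accidental symmetries
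whose global minimum reproduces the quark masses and the CKM matrix exactly, with no soft breaking.
These models contain 3, 5, 5, 7, 9, 9 doublets, the smallest numbers possible
if the potential is to have no accidental continuous symmetry.
If the vacuum conserves $CP$ and all quarks are massive, the sharp bound is 16.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{How exotic can a $CP$ symmetry be?}

When several fields share their gauge quantum numbers, $CP$ may mix them,
and it need not square to the identity \cite{EGN,weinberg}.
With two Higgs doublets this gives no new way for the potential to conserve $CP$,
since a $CP$-conserving potential always has a real basis \cite{GH}.
With three doublets it does: there is a potential whose only symmetry is a $CP$ transformation of order four, CP4 \cite{IKV,IS}.
We write CP$2k$ for a $CP$ transformation of order $2k$.

Any such symmetry that is meant to explain the observed $CP$-violation must also act on quarks.
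The number of doublets is a model-building choice, whereas the number of generations is known.
It is therefore natural to ask which orders of $CP$ three generations can support.

\subsection{Higher-order $CP$ and the quark sector}

Aranda, Ivanov and Jim\'enez \cite{AIJ} showed that the $CP$-half-odd scalars of the CP4 model need not be inert.
They found two classes of $CP$-conserving Yukawa couplings for three doublets,
assuming that $CP$ mixes left and right fermions in the same way.
They left two tasks open: to obtain realistic masses and mixing, and to realize orders eight and higher
without accidental symmetries.

These tasks have so far been treated separately.
Spontaneously broken CP4 can fit the quark data \cite{miracle}, and its flavor phenomenology is under study \cite{zhao,liu}.
Ivanov and Laletin \cite{IL} built five-doublet potentials with CP8 and CP16, in which the four doublets mixed by $CP$ are inert.
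All $CP$-invariant quark Yukawa textures with three doublets were listed in \cite{BCS},
and 22 inequivalent ones were recently fitted numerically, with the symmetry softly broken \cite{CRS}.
Some of them involve transformations of high order, but with three doublets any order above six
gives the potential a continuous symmetry \cite{INST}.
Bounds on ordinary abelian symmetries are also known \cite{IKV,IN,nishi}, and they grow with the number of doublets $N$.

Does the order of $CP$ also grow indefinitely with $N$ when the doublets couple to quarks?
Can an order above four be the only symmetry of a model with realistic quarks?
We answer both questions for renormalizable models of $N$ doublets and three quark generations.
We call a quark spectrum {\em realistic} if the masses are non-zero and non-degenerate and the Jarlskog invariant is non-zero.
\begin{itemize}
\item {\bf Result 1.} If the lagrangian has a $CP$ symmetry that leaves no doublet inert, it has one whose order divides 128.
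\item {\bf Result 2.} If, in addition, this symmetry is conserved by the vacuum and all quarks are massive,
there is a conserved $CP$ symmetry whose order divides 16. The value 16 cannot be lowered.
\item {\bf Result 3.} Let $N_{\min}=3,5,5,7,9,9$ for $2k=4,8,16,32,64,128$, respectively.
For every realistic spectrum there is a CP$2k$-invariant model with $N_{\min}$ doublets which reproduces it
at a global minimum of the potential. No combination of doublets decouples from the quarks, all physical scalars are massive,
and the potential has no continuous family symmetry besides hypercharge.
Up to hypercharge and baryon number, the only symmetries of the lagrangian are the powers of CP$2k$.
In particular, Result~1 is sharp.
\item {\bf Result 4.} A CP$2k$-invariant model with a realistic spectrum, whose potential has no continuous family symmetry
besides hypercharge, has at least $N_{\min}$ doublets.
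\end{itemize}
By a symmetry we always mean a unitary family transformation or a generalized $CP$ transformation.
Masses and vacua are those of the tree-level theory.

Section~\ref{sec:setup} solves the Yukawa constraints for $CP$ of any order.
Results 1 and 2 are derived in Section~\ref{sec:bound}, and the models of Result 3 are built in Section~\ref{sec:models}.
Result 4 is proved in the Appendix.

\section{$CP$ transformations of arbitrary order}
\label{sec:setup}

\subsection{Standard form and charges}

By a basis change, the unitary matrix in a generalized $CP$ transformation can be made block-diagonal,
with blocks equal to $1$ or to
$\left(\begin{smallmatrix}0&e^{i\pi x}\\ e^{-i\pi x}&0\end{smallmatrix}\right)$ \cite{EGN,weinberg}.
A block with integer $x$ is equivalent to two unit blocks.
On the doublets, the transformation therefore reads
\be
J:\quad \phi_a \to e^{i\pi x_a}\phi_{\bar a}^*\,,\qquad x_{\bar a}=-x_a\,.
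\label{Jphi}
\ee
Here $\bar a$ is the partner of $a$ in its block, and we split the blocks with integer $x$, so that $\bar a=a$ exactly when $x_a=0$.
Each quark triplet $\psi=Q,d,u$ has one block of each size.
We label its components by $i=0,+,-$, with $\bar 0=0$ and $\bar\pm=\mp$:
\be
J:\quad \psi_i\to e^{i\pi y_{\psi,i}}\,\psi_{\bar i}^{CP}\,,\qquad y_{\psi,i}=(0,\,y_\psi,\,-y_\psi)\,,
\label{Jpsi}
\ee
where $\psi^{CP}$ is the conventional $CP$ conjugate.
The action on all quarks is specified by three numbers, $y=(y_Q,y_d,y_u)$.

The square $J^2$ multiplies $\phi_a$ by $e^{2\pi i x_a}$ and $\psi_i$ by $e^{2\pi i y_{\psi,i}}$.%
\footnote{As usual, we drop the sign common to all fermions, which is a rotation by $2\pi$.}
We call $x_a$ and $y_{\psi,i}$, taken modulo 1, the {\em charges}.
The order of $J$ is $2k$, where $k$ is their least common denominator.
Combining $J$ with hypercharge or baryon number transformations does not change $J^2$.

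The neutral components of the doublets combine into $CP$ eigenstates,
\be
\phi_a^0\pm\phi_{\bar a}^{0*}\ \to\ \pm e^{i\pi x_a}\left(\phi_a^0\pm\phi_{\bar a}^{0*}\right).
\label{eigen}
\ee
The $CP$-half-odd scalars of \cite{IS,AIJ} have $x_a=\pm1/2$.

\subsection{Yukawa couplings for any order}

The quark Yukawa interactions are
\be
-{\cal L}_Y=\bar Q_i\,\Gamma_{a,ij}\,d_j\,\phi_a+\bar Q_i\,\Delta_{a,ij}\,u_j\,\tilde\phi_a+h.c.
\ee
Under $J$, the operator $\bar Q_i d_j\phi_a$ turns into $e^{i\pi n}(\bar Q_{\bar i}d_{\bar j}\phi_{\bar a})^\dagger$
with $n=x_a+y_{d,j}-y_{Q,i}$.
Invariance under $J^2$ requires $n$ to be an integer, and invariance under $J$ then relates two couplings.
The general solution is
\be
\Gamma_{a,ij}=0\ \ \mbox{if}\ n\notin\Z\,,\qquad
\Gamma_{\bar a,\bar i\bar j}=(-1)^n\,\Gamma_{a,ij}^*\ \ \mbox{if}\ n\in\Z\,.
\label{rule}
\ee
The same holds for $\Delta_{a,ij}$ with $n=-x_a+y_{u,j}-y_{Q,i}$.
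Cases 1 and 2 of \cite{AIJ} correspond to doublet charges $0,\pm1/2$ with $y_Q=y_d=y_u=1/4$ and $1/2$, respectively.

We say that $J$ {\em leaves no doublet inert} if every charge that occurs among the doublets
is carried by at least one doublet with a non-zero Yukawa coupling.
This is automatic if no combination of doublets decouples from the quarks.
It is a weaker condition, and it puts no limit on $N$.
By (\ref{rule}), it implies that every doublet charge has the form
\be
x_a=\sigma_a\cdot y \pmod 1\,,\qquad
\sigma_a\in\Sigma=\{\sigma\in\Z^3:\ |\sigma_1|\le1,\ |\sigma_2|+|\sigma_3|\le1\}\,.
\label{Sigma}
\ee

\subsection{Realistic mass matrices have no symmetry}
\label{sec:nosym}

We will need the following well-known facts, see for example \cite{LNS}.
Let $M_d$, $M_u$ describe a realistic spectrum, and set $H_d=M_dM_d^\dagger$, $H_u=M_uM_u^\dagger$.
No $CP$ transformation leaves both mass matrices invariant, because the Jarlskog invariant is non-zero.
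In particular, $H_d$ and $H_u$ have no common eigenvector and cannot be real in the same basis.

If a unitary transformation leaves both mass matrices invariant, its action on $Q$ commutes with $H_d$ and $H_u$.
It is then diagonal in both mass bases, and hence is a common phase, since the CKM matrix has no zero entries.
Because $M_d$ and $M_u$ are invertible, $d$ and $u$ acquire the same phase.
The transformation is baryon number.

\section{Three generations limit the order of $CP$}
\label{sec:bound}

\subsection{Lowering the order}

A model may be invariant under a $CP$ transformation of very high or infinite order
simply because it has an extra family symmetry.
For example, CP6 is the product of an order-2 $CP$ and a $\Z_3$ transformation \cite{AIJ}.
What distinguishes models is the {\em lowest} order among their $CP$ symmetries.
To bound it, we adapt the integer-matrix method developed for rephasing symmetries in \cite{IKV,IN}.

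Let $J$ be a symmetry that leaves no doublet inert. A sum of at most four vectors of $\Sigma$ lies in
\be
K=\{r\in\Z^3:\ |r_1|\le4,\ |r_2|+|r_3|\le4\}\,.
\ee
Let $L\subset\Z^3$ be the lattice generated by those $r\in K$ for which $r\cdot y\in\Z$, and let
\be
A=\{z\in(\R/\Z)^3:\ r\cdot z\in\Z\ \mbox{for all}\ r\in L\}\,.
\ee
For $z\in A$, define the rephasing
\be
g_z:\quad Q_\pm\to e^{\pm2\pi i z_1}Q_\pm\,,\quad d_\pm\to e^{\pm2\pi i z_2}d_\pm\,,\quad
u_\pm\to e^{\pm2\pi i z_3}u_\pm\,,\quad \phi_a\to e^{2\pi i\sigma_a\cdot z}\phi_a\,,
\ee
with $Q_0$, $d_0$, $u_0$ unchanged.
It does not depend on the choice of $\sigma_a$ in (\ref{Sigma}), because two choices differ by a vector of $L$.
Clearly $y\in A$ and $g_y=J^2$.

Every $g_z$ is a symmetry.
Indeed, a term of the potential acquires the phase $e^{2\pi i r\cdot z}$, where $r$ is a sum of two or four vectors of $\Sigma$.
The same is true of a Yukawa term, where the quark bilinear supplies one vector of $\Sigma$ and the doublet another.
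In both cases $r\in K$, and invariance under $J^2$ gives $r\cdot y\in\Z$. Hence $r\in L$ and the phase is trivial.
Since $g_z$ has unit determinant on each triplet, it is also free of the QCD anomaly.

Equations (\ref{Jphi}) and (\ref{Jpsi}) show that $J$ followed by $g_z$ is a $CP$ symmetry of the same form, with square $g_{y+2z}$.
The group $A$ is the product of a torus and a finite group $F$, isomorphic to the torsion subgroup of $\Z^3/L$.
Any element of the torus, and any element of odd order, is twice another element of $A$.
We can therefore choose $z$ so that $y+2z$ lies in $F$ and its order is a power of two.

\subsection{There is nothing beyond CP128}

To obtain Result 1, it remains to show that $\Z^3/L$ has no element of order 128.
Let $s$ be the rank of $L$. Choose $s$ independent generators of $L$ from $K$, and let $L'$ be the lattice they generate.
The torsion subgroup of $\Z^3/L$ is a quotient of that of $\Z^3/L'$.
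The order of the latter is the greatest common divisor of the $s\times s$ minors of the chosen vectors.
For $s\le2$ this is at most 32, and we are done.

For $s=3$, write the three vectors as $(a_i,p_i)$, where $|a_i|\le4$
and $p_i$ lies in the square $\{(b,c):|b|+|c|\le4\}$, whose area is 32.
With $D_{ij}=\det(p_i,p_j)$, their determinant obeys
\be
|a_1D_{23}+a_2D_{31}+a_3D_{12}|\ \le\ 4\left(|D_{23}|+|D_{31}|+|D_{12}|\right)\ \le\ 128\,.
\label{det}
\ee
For the last step, note that the bracket is at most 16 if some $p_i$ vanishes.
Otherwise it is the area of the possibly degenerate hexagon whose vertices are the points $\pm p_i$ in angular order,
and this hexagon lies inside the square.

An element of order 128 would thus require equality throughout (\ref{det}), and $\Z^3/L'$ would have to be cyclic.
Equality means that the hexagon fills the square.
Up to signs and ordering, $p_1=(4,0)$, $p_2=(0,4)$ and $p_3=(b,c)$ with $|b|+|c|=4$.
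The cofactors of $a_1$, $a_2$, $a_3$ then have absolute values $4|b|$, $4|c|$, $16$,
and equality requires $|a_i|=4$ whenever the cofactor is non-zero.

If $bc\neq0$, the first two vectors are divisible by 4.
If $b=0$, the last two are, and if $c=0$, the first and the third are.
In every case the three vectors have rank at most one modulo 2.
Then $\Z^3/L'$ maps onto $\Z_2\times\Z_2$ and is not cyclic.

Hence the order of $y+2z$ divides 64, and {\em the model has a $CP$ symmetry whose order divides 128}.
We assumed nothing about the values of the couplings, the vacuum, or the absence of other symmetries.

\subsection{A conserved $CP$ stops at order 16}

Suppose now that the vacuum conserves $J$, as in \cite{AIJ}.
It then conserves $J^2$, so only doublets of charge zero have vacuum expectation values (vevs),
and the mass terms connect only quarks of equal charge.
If all quarks are massive, this forces $y_d=\pm y_Q$ and $y_u=\pm y_Q$ modulo 1.

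These two relations belong to $L$. Modulo them, $\Z^3$ reduces to $\Z$,
and each vector of $K$ reduces to an integer of absolute value at most 8.
Thus $\Z^3/L$ is either $\Z$ or $\Z_j$ with $j\le8$, and the order of $y+2z$ can be made to divide 8.
Since $g_z$ acts trivially on doublets of charge zero, the new $CP$ symmetry is also conserved. Its order divides 16.

To attain 16, take $y=(1,1,1)/8$ and seven doublets $\phi_0,\phi_{\pm1},\phi_{\pm2},\phi_{\pm3}$,
with $\bar a=-a$ and $(x_1,x_2,x_3)=(1,2,2)/8$. In the basis $(0,+,-)$, let
\be
\Gamma_a\phi_a=\begin{pmatrix} g\phi_0&\phi_{-1}&\phi_1\\ \phi_1&h\phi_0&\phi_2\\ \phi_{-1}&\phi_{-2}&h\phi_0\end{pmatrix},\qquad
\Delta_a\tilde\phi_a=\begin{pmatrix} g'\tilde\phi_0&\zeta^*\tilde\phi_1&\zeta\tilde\phi_{-1}\\
\tilde\phi_{-1}&h'\tilde\phi_0&\tilde\phi_{-3}\\ \tilde\phi_1&\tilde\phi_3&h'\tilde\phi_0\end{pmatrix},
\ee
where $g\ne h$, $g'$, $h'$ are positive and $\zeta$ is not real. These couplings satisfy (\ref{rule}).
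Writing $n_a=\phi_a^\dagger\phi_a$, take
\be
V=(n_0-v^2)^2+\sum_{i=1}^3m_i^2\,(n_i+n_{-i})
+\left|\phi_2^\dagger\phi_{-3}-\phi_3^\dagger\phi_{-2}-\phi_{-2}^\dagger\phi_2\right|^2 ,
\label{V16}
\ee
with distinct $m_i^2>0$. The expression inside the last modulus is multiplied by $i$ under $J$, so $V$ is invariant.
At the minimum only $\phi_0$ has a vev. Thus $J$ is conserved and all quarks are massive.

Let us find all symmetries of this model. After composing with $J$ if necessary, we may assume the symmetry is unitary.
The quadratic terms force it to preserve the line of $\phi_0$ and each plane $(\phi_i,\phi_{-i})$.
We use hypercharge to make it fix $\phi_0$.
The couplings of $\phi_0$ then force all three triplets to transform by the same matrix,
which up to baryon number is $1\oplus W$ with $W\in U(2)$.

Conjugation by this matrix must preserve the span of the couplings of each pair of doublets.
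For $\phi_{\pm2}$, this makes $W$ diagonal or antidiagonal.
For $\phi_{\pm1}$ in the down sector, it makes the product of the two non-zero entries of $W$ equal to 1.
In the up sector, an antidiagonal $W$ would then require $\zeta$ to be real.
So $W=\diag(e^{i\tau},e^{-i\tau})$, and the Yukawa couplings give $\phi_a\to e^{8i\tau x_a}\phi_a$.
The last term of (\ref{V16}) requires $8\tau\in2\pi\Z$, which leaves exactly the powers of $J^2$.

All $CP$ symmetries of this model are therefore of order 16, which completes Result 2.
By (\ref{eigen}), it contains scalars with $CP$ eigenvalue $e^{i\pi/8}$ and $CP$-conserving Yukawa interactions.
As in \cite{AIJ}, two generations are degenerate. A realistic spectrum needs spontaneous breaking, to which we now turn.

\section{From CP4 to CP128 with realistic quarks}
\label{sec:models}

\subsection{The models}

Each model has $N=2m+1$ doublets $\phi_0,\phi_{\pm1},\dots,\phi_{\pm m}$, with $\bar a=-a$
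and the charges listed in Table~\ref{tab}.
The CP4 entry is a special case of the models of \cite{miracle} and is included for completeness.
The scalar charges for CP8 and CP16 are those of \cite{IL}.

We look for a vacuum with positive vevs $\langle\phi_a^0\rangle=v_a$, and we define
\be
\rho_a=v_a/v_{-a}\,.
\ee
We first show that any realistic spectrum can be obtained with ratios $\rho_i$ that obey the conditions in the table.
We then build an invariant potential with its global minimum at these vevs.

\begin{table}[h]
\begin{tabular}{c|c|c|c|l|l}
\hline
$2k$ & $N$ & $k\,(y_Q,y_d,y_u)$ & $k\,(x_1,\dots,x_m)$ & triples $(a;b,c)_n$ & conditions\\
\hline
4 & 3 & $(0,1,1)$ & $(1)$ & $(1;1,-1)_1$ & $\rho_1\ne1$\\
8 & 5 & $(0,1,1)$ & $(1,1)$ & $(1;-1,-2)_0$, $(1;1,2)_1$ & $\rho_1\ne\rho_2$\\
16 & 5 & $(0,1,3)$ & $(1,3)$ & $(1;1,-2)_0$, $(2;2,-1)_1$ & $\rho_1\rho_2\ne1$\\
32 & 7 & $(1,4,0)$ & $(5,-3,1)$ & $(-3;1,2)_0$, $(3;3,2)_0$, $(1;1,3)_1$ & $\rho_1\ne\rho_3$\\
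64 & 9 & $(1,20,8)$ & $(21,-19,1,7)$ & $(-3;1,2)_0$, $(4;4,-1)_0$, $(1;1,3)_2$, $(4;-2,-3)_1$ & $\rho_2\ne\rho_3$\\
128 & 9 & $(1,20,8)$ & $(21,-19,1,7)$ & $(-3;1,2)_0$, $(4;4,-1)_0$, $(1;1,3)_1$, $(-2;-2,4)_1$ & $\rho_1\ne\rho_3$, $\rho_2\rho_4\ne1$\\
\hline
\end{tabular}
\caption{The six models. Each triple of doublet labels satisfies $2x_a+x_b+x_c=n$.
The conditions say that $\rho_b\neq\rho_c$ for every triple with odd $n$.}
\label{tab}
\end{table}

\subsection{Yukawa sector after electroweak symmetry breaking}

A spectrum is specified by two positive-definite matrices $H_d$, $H_u$, up to a common unitary change of the basis of $Q$.
We use this freedom to bring them to a suitable form, in the spirit of \cite{BLM}.
All couplings below have $n=0$ in (\ref{rule}).

{\bf Case 1: CP4, CP8, CP16.}
Here $y_Q=0$, so we may use a basis of $Q$ in which $CP$ acts conventionally.
The rule (\ref{rule}) allows
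\be
M_d=\left(v_0\,g_0,\ v_{-1}\,g,\ v_1\,g^*\right),
\ee
with an arbitrary real column $g_0$ and an arbitrary complex column $g$.
The matrix $M_u$ has the same form with independent columns and with $(v_{-1},v_1)$ replaced by $(v_2,v_{-2})$,
or by $(v_1,v_{-1})$ for CP4. Direct multiplication gives
\be
H_d=P\,(1+i\epsilon\,\Omega)\,P^T,\qquad
\Omega=\begin{pmatrix}0&0&0\\0&0&-1\\0&1&0\end{pmatrix},\qquad
\epsilon=\frac{1-\rho_1^2}{1+\rho_1^2}\,,
\label{Hform}
\ee
where $P=(v_0g_0,\ w\,\Re g,\ w\,\Im g)$, with $w^2=v_1^2+v_{-1}^2$, is an arbitrary real matrix.

Every positive-definite $H$ has this form.
The real antisymmetric matrix $(\Re H)^{-1/2}\,\Im H\,(\Re H)^{-1/2}$ can be written as $\epsilon\,O\Omega O^T$ with $O\in O(3)$,
and we take $P=(\Re H)^{1/2}O$. Positivity gives $|\epsilon|<1$.
The sign of $\epsilon$ can be chosen freely, and $|\epsilon|$ is a continuous function of $H$ that vanishes only for real $H$.

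In the eigenbasis of $H_d$ we have $|\epsilon_d|=0$, and in that of $H_u$ we have $|\epsilon_u|=0$.
Since $U(3)$ is connected, there is a basis with $|\epsilon_d|=|\epsilon_u|$.
This common value is non-zero by Section~\ref{sec:nosym}.
The spectrum is thus reproduced with some $\rho_1\neq1$.
For five doublets we may take either $\rho_2=1/\rho_1$ or $\rho_2=\rho_1$.
We choose the former for CP8 and the latter for CP16.

{\bf Case 2: CP32, CP64, CP128.}
Here $x_1=y_Q+y_d$, $x_2=y_Q-y_d$, $x_3=y_Q$ and, for nine doublets, $x_4=y_u-y_Q$.
The rule (\ref{rule}) allows
\be
M_d=\begin{pmatrix}\gamma_0v_0&0&0\\0&\gamma_2v_2&\gamma_1v_1\\0&\gamma_1^*v_{-1}&\gamma_2^*v_{-2}\end{pmatrix},
\qquad
M_u=\begin{pmatrix}\delta_0v_0&0&0\\ \delta_3v_{-3}&\delta_4v_4&0\\ \delta_3^*v_3&0&\delta_4^*v_{-4}\end{pmatrix}
\quad(N=9),
\label{M9}
\ee
with real $\gamma_0$, $\delta_0$. For seven doublets, $M_d$ is the same and
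\be
M_u=D\,G\,,\qquad D=\diag(v_0,v_{-3},v_3)\,,\qquad G_{\bar i\bar j}=G_{ij}^*\qquad(N=7).
\label{M7}
\ee
Choose $Q_0$ along an eigenvector of $H_d$ and write
\be
H_d=\begin{pmatrix}z_0&0\\0&Z\end{pmatrix},\qquad H_u=\begin{pmatrix}h&w^\dagger\\ w&W\end{pmatrix},
\qquad w=\begin{pmatrix}w_+\\w_-\end{pmatrix}\ne0\,.
\ee

For $N=9$, choose $Q_\pm$ so that $W-ww^\dagger/h=\diag(b_+^2,b_-^2)$ with $b_\pm>0$.
None of $w_+$, $w_-$, $Z_{+-}$ vanishes, for otherwise a rephasing of $Q_\pm$ would make both $H_d$ and $H_u$ real.
Rephase $Q_\pm$ so that $w_+w_->0$ and $Z_{+-}>0$. Then $H_u=M_uM_u^\dagger$ with
\be
M_u=\begin{pmatrix}\sqrt h&0&0\\ w_+/\sqrt h&b_+&0\\ w_-/\sqrt h&0&b_-\end{pmatrix}.
\ee
This has the form (\ref{M9}), with $\rho_3=|w_-/w_+|$ and $\rho_4=b_+/b_-$.

For $N=7$, take $Q_\pm$ along $(e_1\pm e^{i\chi}e_2)/\sqrt2$, where $e_{1,2}$ are the eigenvectors of $Z$.
Then $Z_{+-}\ne0$ for all $\chi$, because the masses are non-degenerate.
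The difference $|w_+|^2/W_{++}-|w_-|^2/W_{--}$ changes sign under $\chi\to\chi+\pi$, so it vanishes for some $\chi$.
There both $w_\pm$ are non-zero, and we again rephase to get $w_+w_->0$ and $Z_{+-}>0$.
With $\rho_3=|w_-/w_+|$, the positive matrix $S=D^{-1}H_uD^{-1}$ satisfies $S_{\bar i\bar j}=S_{ij}^*$.
Its positive square root is unique and therefore has the same property, so $G=S^{1/2}$ solves (\ref{M7}).

For the down sector, $Z_{+-}>0$ implies
$Z^{1/2}=\left(\begin{smallmatrix}\alpha&\beta\\ \beta&\gamma\end{smallmatrix}\right)$ with $\alpha,\beta,\gamma>0$.
Take the lower block of $M_d$ to be $Z^{1/2}$ times a rotation through a small angle $\theta$.
With $t=\tan\theta$, this block is
\be
\cos\theta\begin{pmatrix}\alpha-\beta t&\beta+\alpha t\\ \beta-\gamma t&\gamma+\beta t\end{pmatrix}.
\ee
Its entries are positive, so it has the form (\ref{M9}) with
\be
\rho_1=\frac{\beta+\alpha t}{\beta-\gamma t}\,,\qquad \rho_2=\frac{\alpha-\beta t}{\gamma+\beta t}\,.
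\ee
Both ratios are strictly monotonic in $t$, while $\rho_3$ and $\rho_4$ do not depend on it.
Each condition in Table~\ref{tab} excludes at most one value of $t$, so all of them can be met.

In both cases only the ratios $\rho_i$ have been fixed, and the vevs can be normalized to the electroweak scale.
Every doublet has a non-zero coupling, and no entry of $M_d$ or $M_u$ involves two different doublets.
Hence no combination of doublets decouples from the quarks.

\subsection{The potential and its vacuum}

For each triple $(a;b,c)_n$ of Table~\ref{tab}, define
\be
F_{abc}=\phi_b^\dagger\phi_{-c}+(-1)^n\phi_c^\dagger\phi_{-b}-\kappa_{abc}\,\phi_{-a}^\dagger\phi_a\,,\qquad
\kappa_{abc}=\frac{v_bv_{-c}+(-1)^nv_cv_{-b}}{v_av_{-a}}\,.
\ee
The conditions in the table guarantee that $\kappa_{abc}\ne0$.
Under $J$ we have $\phi_b^\dagger\phi_{-c}\to e^{-i\pi(x_b+x_c)}\phi_c^\dagger\phi_{-b}$
and $\phi_{-a}^\dagger\phi_a\to e^{2\pi ix_a}\phi_{-a}^\dagger\phi_a$.
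Since $2x_a+x_b+x_c=n$, it follows that $F_{abc}\to e^{2\pi ix_a}F_{abc}$.

Let $n_a=\phi_a^\dagger\phi_a$, $c_i=v_iv_{-i}/v_0^2$ and $\eta_i=(v_i^2-v_{-i}^2)/v_0^2$.
The conditions in the table also ensure that at least one $\eta_i$ is non-zero. The potential is
\begin{align}
V={}&\lambda_0(n_0-v_0^2)^2+\sum_i\lambda_i\left(n_i+n_{-i}-v_i^2-v_{-i}^2\right)^2
+\sum_i\left\|\phi_i\otimes\phi_{-i}-c_i\,\phi_0\otimes\phi_0\right\|^2\nonumber\\
&+\sum_{i<j}\left[\eta_j(n_i-n_{-i})-\eta_i(n_j-n_{-j})\right]^2+\sum_{\rm triples}|F_{abc}|^2\,,
\label{V}
\end{align}
where $i,j=1,\dots,m$. We choose $\lambda_0,\lambda_i>0$ so that the $m+1$ coefficients of the quadratic terms are distinct.
The tensor product acts on $SU(2)_L$ indices, so the third term equals
\be
\sum_i\left\{n_in_{-i}+c_i^2n_0^2-c_i\left[(\phi_0^\dagger\phi_i)(\phi_0^\dagger\phi_{-i})+h.c.\right]\right\}.
\ee
Each term of (\ref{V}) is renormalizable, $J$-invariant and non-negative.
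All of them vanish at the desired vevs, which are therefore a global minimum.

Let us find all the zeros of $V$. The first term lets us choose the gauge $\phi_0=(0,v_0)^T$.
The third then forces $\phi_{\pm i}=(0,z_{\pm i})^T$ with $z_iz_{-i}=v_iv_{-i}$, so every minimum is neutral.
Together with the second term, this gives $\{|z_i|,|z_{-i}|\}=\{v_i,v_{-i}\}$ as unordered pairs.
The fourth term requires either all pairs with $\eta_i\ne0$ to be interchanged, or none of them.
Applying $J$ if necessary, we may assume that none is. Then
\be
z_{\pm i}=v_{\pm i}\,e^{\pm i\tau_i}\,,\qquad
F_{abc}=\kappa_{abc}\,v_av_{-a}\left(e^{-i(\tau_b+\tau_c)}-e^{2i\tau_a}\right),
\ee
with $\tau_{-i}=-\tau_i$. The last term of (\ref{V}) thus imposes $2\tau_a+\tau_b+\tau_c=0$ modulo $2\pi$ for every triple.
Elimination gives, modulo $2\pi$,
\be
\begin{array}{lll}
\mbox{CP4:}& & 2\tau_1=0\,,\\
\mbox{CP8:}& \tau_2=\tau_1\,, & 4\tau_1=0\,,\\
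\mbox{CP16:}& \tau_2=3\tau_1\,, & 8\tau_1=0\,,\\
\mbox{CP32:}& (\tau_1,\tau_2)=(5,-3)\,\tau_3\,, & 16\tau_3=0\,,\\
\mbox{CP64, CP128:}\quad& (\tau_1,\tau_2,\tau_3)=(3,-21,-9)\,\tau_4\,,\quad & k\tau_4=0\,.
\end{array}
\label{tau}
\ee
In the last line, the first three triples give the expressions for $\tau_{1,2,3}$.
The fourth gives $2\tau_4-\tau_2-\tau_3=32\tau_4$ for CP64 and $-3\tau_2+\tau_4=64\tau_4$ for CP128.

Each system has exactly $k$ solutions. The powers of $J^2$ already supply $k$ of them, namely $\tau_i=2\pi jx_i$ with $j=0,\dots,k-1$.
Hence, {\em up to gauge transformations, the global minima form a single orbit of $J$}.

Since $V$ is a sum of squares, a massless mode must leave each squared expression zero to first order.
Fix the gauge as above. The first term gives $\delta\phi_0=0$.
The third removes the charged components and gives $\delta z_{\pm i}=\pm v_{\pm i}(\xi_i+i\tau_i)$ with real $\xi_i$, $\tau_i$.
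The second gives $\xi_i=0$ whenever $\eta_i\ne0$, and the fourth then gives $\xi_i=0$ for the remaining pairs.
Finally, the equations (\ref{tau}), now over the real numbers, give $\tau_i=0$.
All physical scalars are massive.

\subsection{There are no accidental symmetries}

Consider first a one-parameter group of family symmetries of $V$ alone.
It preserves the quadratic terms, and hence the line of $\phi_0$ and each plane $(\phi_i,\phi_{-i})$.
Up to hypercharge it fixes $\phi_0$. It then fixes each of the finitely many minima with $\phi_0=(0,v_0)^T$.
The projections of our vacuum and of its $J$-image on the $i$-th plane are
$(v_i,v_{-i})$ and $(e^{i\pi x_i}v_{-i},e^{-i\pi x_i}v_i)$.
They are linearly independent because $x_i\notin\Z$.
So the group is trivial, and $V$ has no continuous family symmetry besides hypercharge.

Now take any symmetry of the full lagrangian. It permutes the global minima.
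After composing it with a power of $J$ and a hypercharge transformation, we may assume that it fixes the vacuum,
and therefore preserves the mass matrices.
By Section~\ref{sec:nosym}, it is not a $CP$ transformation, and on the quarks it acts as baryon number.
Once this is removed, we are left with a matrix $U\in U(N)$ such that
$U\phi$ and $\phi$ have the same Yukawa couplings for all $\phi$.
No combination of doublets decouples, so $U=1$.

The symmetry group is thus generated by $J$, hypercharge and baryon number.
Its $CP$ transformations are the odd powers of $J$, up to these two phases, and all of them have order $2k$.
This completes Result 3.

\subsection{Discussion}

The potential (\ref{V}) is a special point in the space of invariant potentials, chosen because its minima can be found exactly.
Its coefficients are real, so by itself it also respects the conventional $CP$, which the Yukawa couplings break.
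The most general $J$-invariant lagrangian with the charges of Table~\ref{tab} contains our model,
and so it has no accidental symmetry either.

The bound of Result 1 is independent of $N$ for a simple reason.
Three generations provide only three independent charges, and these fix the charges of all non-inert doublets.
Further doublets can only repeat the at most fifteen values in (\ref{Sigma}).
This is where the absence of inert doublets is used, and we claim no bound without that assumption.

Our statements concern the scalar and quark sectors.
Leptons can be added to any of the models by giving them the conventional $CP$ transformation and real couplings to $\phi_0$.
If $CP$ mixes lepton generations too, there are more independent charges and the bound must be worked out again.

Finally, ``realistic'' refers here only to quark masses and mixing.
The models have tree-level flavor-changing neutral couplings, which are already a strong constraint for CP4 \cite{zhao}.
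We have not confronted them with meson oscillations, electric dipole moments or collider data.

\section{Conclusions}

The CP4 Yukawa sectors of \cite{AIJ} are the first step of a finite sequence.
With three quark generations and no inert doublets, every $CP$-invariant multi-doublet lagrangian
has a $CP$ symmetry of order 2, 4, 8, 16, 32, 64 or 128.
Each order from 4 to 128 occurs as the only symmetry of a model that reproduces the quark masses
and the CKM matrix through spontaneous breaking.
The smallest numbers of doublets that achieve this without a continuous symmetry of the potential are 3, 5, 5, 7, 9 and 9.
If $CP$ stays unbroken and all quarks are massive, the sequence ends at order 16.

The five-doublet models with CP8 and CP16 are the most economical of the new cases.
Whether they can satisfy the constraints on flavor-changing processes remains to be studied.

\appendix
\section{The minimal number of doublets}

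Let $J$ have order $2k$, where $k\ge2$ is a power of two.
Assume that the spectrum is realistic and that the potential has no continuous family symmetry besides hypercharge.
We multiply all charges by $k$ and regard them as elements of $\Z_k$.

The doublet charges generate $\Z_k$. Otherwise $J^k$ would act trivially on the doublets and would preserve the mass matrices.
By Section~\ref{sec:nosym} it would be a common phase on the quarks, and this phase is 1 because $Q_0$ is fixed.
That contradicts the order of $J$.

Let $\pm\xi_1,\dots,\pm\xi_m$ be the distinct pairs of non-zero doublet charges.
Each pair, including $\xi_i=k/2$, is carried by an even number of doublets.
Assign the vector $\pm e_i\in\Z^m$ to a doublet of charge $\pm\xi_i$, taking $+e_i$ if $\xi_i=k/2$,
and assign $0$ to a doublet of charge zero. Conjugate fields get the opposite vectors.
Each monomial of the potential then gives a row $r$ with
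\be
\sum_i|r_i|\le4\,,\qquad r\cdot\xi=0\pmod k\,.
\ee
If $\xi_i=k/2$, we also include the row $2e_i$.

A non-zero real vector orthogonal to all rows would generate a continuous symmetry of the potential other than hypercharge.
So we can select $m$ rows forming a non-singular matrix $R$.
The quotient $C$ of $\Z^m$ by these rows has order $|\det R|$ and maps onto $\Z_k$.

We will use Hadamard's inequality together with two observations.
First, every row other than $\pm4e_i$ has length at most $\sqrt{10}$.
Second, the row $\pm4e_i$ is absent if the pair $\pm\xi_i$ is carried by only two doublets.
Indeed, it requires $\xi_i=\pm k/4$, and the only candidate monomial $(\phi_{\bar a}^\dagger\phi_a)^2$ then changes sign under $J$,
as noted in \cite{IL}.

\subsection{Counting the doublets of non-zero charge}

For $m=1$ we have $k\le4$, and $k=4$ needs the row $\pm4e_1$, hence at least four doublets of non-zero charge.

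For $m=2$ we have $|\det R|\le16$. Equality holds only for the rows $\pm4e_1$, $\pm4e_2$, for which $C=\Z_4^2$. So $k\le8$.

For $m=3$, suppose that $k\ge32$. The maximal value $|\det R|=64$ gives $C=\Z_4^3$, so we must have $C=\Z_{32}$.
Since $10^{3/2}<32$, one row is $\pm4e_1$ after relabeling.
As $C$ is cyclic, the other two rows are independent modulo 2.
Their projections $p$, $p'$ on the last two coordinates have lengths at most $\sqrt{10}$ and satisfy $\det(p,p')=\pm8$.
If both rows had a vanishing first entry, this determinant would be odd.
So one projection, say $p$, has $|p_1|+|p_2|\le3$.
Either $p$ has an entry $\pm3$, and the determinant is divisible by 3,
or $p$ has length at most $\sqrt5$, and the determinant is at most $\sqrt{50}<8$ in absolute value.
Both are impossible, so $k\le16$.

The number of doublets of non-zero charge is therefore at least $2,4,6,8$ for $k\ge2,4,16,32$, respectively.
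If some doublet has charge zero, Result 4 follows.

\subsection{Models without a doublet of charge zero}

Now $N$ is even, and we must exclude $N=2,4,6,8$ for $k\ge2,4,16,32$, respectively.
The entry $(M_d)_{00}$ vanishes, so a non-zero term of $\det M_d$ contains one entry from row $0$,
one from column $0$ and one from the lower block.
Their charges are $\pm y_d$, $\pm y_Q$ and $\pm y_Q\pm y_d$, times $k$.
Hence some three doublet charges, with repetitions allowed, add up to zero.

Three non-zero elements of $\Z_k$ of the same order cannot add up to zero, because $k$ is a power of two.
So the charges do not all have the same order. This gives $m\ge2$ and excludes $N=2$.
In the remaining cases $N=2m$, so no row is $\pm4e_i$ and $|\det R|\le10^{m/2}$.

The entries of every row now have an even sum, whereas the three-term relation has an odd sum.
The map $r\mapsto(r\cdot\xi,\ \sum_ir_i)$ therefore takes $C$ onto $\Z_k\times\Z_2$, and $2k$ divides $\det R$.
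For $N=6$ this gives $k\le8$, as required.

For $N=4$ it leaves $k=4$, with $(\xi_1,\xi_2)=(1,2)$.
The conditions $r_1+2r_2=0$ modulo 4 and $r_1+r_2=0$ modulo 2 give $r_1=0$ modulo 4.
Hence $r_1=0$ in every row, and $R$ is singular.

For $N=8$ it leaves $k=32$ and $|\det R|=64$.
Up to signs and permutations, a row is $(3,1,0,0)$, $(2,2,0,0)$, $(2,1,1,0)$, or has length at most 2.
Since $2\cdot10^{3/2}<64$ and $6\cdot10<64$, all rows are of the first two types, except at most one of the third.
A row of the first two types means
\be
\xi_j=\pm3\xi_i\qquad\mbox{or}\qquad\xi_j=\pm\xi_i+16\pmod{32}\,.
\label{links}
\ee
As the pairs are distinct and non-zero, both relations link charges of the same order.

Split the four pairs into the odd ones, ${\cal O}$, and the even ones, ${\cal E}$. Neither set is empty.
At most $|{\cal O}|-1$ rows are supported in ${\cal O}$,
because $|{\cal O}|$ such rows would have a non-zero determinant divisible by 32 and smaller than 32 in absolute value.
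At most $|{\cal E}|$ rows are supported in ${\cal E}$.
So the row of the third type must be present and must involve both sets, and both counts are saturated.
In particular, ${\cal E}$ contains two or three pairs, which are connected by relations (\ref{links}) and have the same order.

Absorbing signs, write the mixed row as $2\xi+\xi'+\xi''=0$, where $\xi'$ and $\xi''$ have the same parity.
If they are even, then $\xi$ is odd. But two even charges of the same order have $\xi'+\xi''=0$ modulo 4, a contradiction.

So $\xi'$ and $\xi''$ are odd, $\xi$ is even, and each set contains two pairs.
The two rows in ${\cal E}$ have a determinant of absolute value at most 10, so the even charges have order at most 8.
Being distinct pairs of the same order, they are $\pm4$ and $\pm12$, and thus $2\xi=8$ modulo 16.
The row in ${\cal O}$ relates $\xi'$ and $\xi''$ by (\ref{links}).
Up to their interchange, $\xi'+\xi''$ is then one of $4\xi'$, $-2\xi'$, $2\xi'+16$ and $16$.
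None of these equals 8 modulo 16. This excludes $N=8$ and completes Result 4.

\end{document}
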